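\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\rD}{\mathrm{D}}
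\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\wD}{\wideparen{\mathcal{D}}}
\newcommand{\ot}{\widetilde{\otimes}}
\newcommand{\Lot}{\widetilde{\otimes}^{\mathbb{L}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RuG}{\mathrm{R}\underline{\Gamma}}
\newcommand{\RHom}{\mathrm{R}\mathcal{H}om}

\begin{document}
\title[Stability of holonomic $\wD$-modules]{A short proof of the stability of holonomic $\wD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Bode's theorem that holonomic $\wD$-modules on rigid analytic spaces are preserved by duality, local cohomology, inverse images and projective direct images. Holonomic complexes form the largest class of $\C$-complexes closed under three operations, and we reduce the theorem to the fact that the direct image along $\PP^d\times Y\to Y$ commutes with each of them. The argument uses neither resolution of singularities nor exterior tensor products.
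\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the proof of the main theorem of \cite{Hol}, the stability of holonomic $\wD$-modules under five of the six operations.

Over the complex numbers, holonomic $\D$-modules are singled out by a dimension condition, and one then proves that the standard functors respect it (see \cite[chapter 3]{HTT}). For the sheaf $\wD_X$ of Ardakov--Wadsley \cite{DcapOne} on a smooth rigid analytic variety $X$, the same condition leads to the weakly holonomic modules of \cite{DcapThree}, which are not preserved by inverse images. Bode \cite{Hol} therefore adapted Caro's overholonomicity \cite{Caro09}. Inside the category $\rD_\C(\wD_X)$ of $\C$-complexes, which plays the role of $\rD^b_{\mathrm{coh}}(\D_X)$, he defines $n$-holonomic complexes by recursion on $n$, and lets $\rD_{\mathrm{hol}}(\wD_X)$ consist of those which are $n$-holonomic for every $n$ (see Definition \ref{defhol}). His theorem is the following. It holds for unbounded complexes, over any complete nonarchimedean field $K$ of mixed characteristic.

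\begin{thm}[{\cite[Theorems 1.2 and 5.10]{Hol}}]\label{main}
On smooth rigid analytic $K$-varieties, holonomic complexes are preserved by
\begin{enumerate}[(i)]
\item the duality functor $\DD$;
\item $\RuG_Z$ and $j_+j^!$, for any closed subvariety $Z$ with complement $j:U\to X$;
\item $f^!$ and $f^+$, for any morphism $f$;
\item $g_+\cong g_!$, for any projective morphism $g$.
\end{enumerate}
\end{thm}

The proof in \cite{Hol} treats each of (ii)--(iv) twice, first for $n=0$ and then for general $n$. Direct images are handled by a base change theorem, which is derived from a K\"unneth formula for exterior tensor products and from excision. Local cohomology comes last, and uses resolution of singularities.

We argue in a different order. By biduality, the holonomic complexes form the \emph{largest} class of $\C$-complexes which is closed under duality, smooth inverse images and localisation away from divisors (Lemma \ref{largest}). After this lemma the index $n$ is never needed again, and (ii) follows by Mayer--Vietoris. The direct image along a projection $p:\PP^d\times Y\to Y$ commutes with the three operations, so it preserves holonomicity by maximality.

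No other functor has to be tested against the definition. A closed embedding is locally a zero section $i:Z\to \BB^c\times Z$, with retraction $r$, and then
\begin{equation*}
i_+\N\cong \RuG_Z(r^!\N),\qquad i^!\M\cong p_+\big(\RuG_Z(\M)\text{ extended by zero to }\PP^c\times Z\big).
\end{equation*}
The right hand sides only involve functors which have already been dealt with.

The same maximality principle gives the other theorem in the introduction of \cite{Hol}. Here we do use resolution of singularities, once.

\begin{thm}[{\cite[Theorems 1.1 and 5.12]{Hol}}]\label{conn}
Integrable connections on smooth rigid analytic $K$-varieties are holonomic.
\end{thm}

We use no result proved in \cite{Hol}. Granting the general facts on $\C$-complexes which that paper also imports, the proof of Theorem \ref{main} consists of sections 3 and 4. One of these facts is that projective direct images preserve $\C$-complexes and commute with $\DD$. For the duality statement, and for finiteness when $K$ is not discretely valued, \cite{Hol} refers to a companion paper which we have not seen. We prove both in an appendix, so that nothing here depends on that paper. We do not reprove the intermediate results of \cite{Hol} on $n$-holonomic complexes for a fixed finite $n$.

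Several of our ideas come from earlier work. The view of holonomicity as a maximal stable class is described informally in the introduction of \cite{Hol}, and underlies Caro's formalism of data of coefficients \cite[section 1]{CaroUni}. Kiehl's tubular neighbourhoods appear in \cite{Hol} too, where they serve to extend smooth morphisms from $Z$ to $X$. Our base change argument is a variant of the \v{C}ech--de Rham computation in \cite[Proposition 3.9]{Hol}, and treats $\C$-complexes as quasi-coherent sheaves, as Soor does in \cite{Soor}. Theorem \ref{main} has since been applied by Bode--Wiersig \cite{BW} and by Sarrazola-Alzate \cite{SA}. The latter, working over a finite extension of $\mathbb{Q}_p$, proves projective duality for bounded complexes \cite[Theorem 3.19]{SA} and recovers the bounded case of (iv). We know of no other proof of the full theorem.

The paper is organised as follows.

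Section 2 lists the results which we quote.

Section 3 treats localisation triangles and base change for $\PP^d\times Y\to Y$.

Section 4 contains the proof of Theorem \ref{main}, and section 5 that of Theorem \ref{conn}.

The appendix establishes finiteness and duality for projective morphisms.

\subsection*{Conventions and notation}
We fix $\pi\in K$ with $0<|\pi|<1$. A \emph{variety} is a smooth, quasi-separated, quasi-paracompact rigid analytic $K$-variety, and dimensions are taken componentwise. Closed subvarieties may be singular, and divisors may be empty. `Locally' refers to admissible coverings.

We write $\BB^c$ for the closed unit polydisc and $\PP^d$ for analytic projective space. The \emph{standard covering} of $\PP^d$ consists of the polydiscs $U_i=\{|x_a|\leq |x_i| \text{ for all } a\}$, and $U_I=\bigcap_{i\in I}U_i$ for $\emptyset\neq I\subseteq\{0,\dots,d\}$. A morphism to $Y$ is \emph{projective} if it is a closed embedding into some $\PP^d\times Y$ followed by the projection.

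\section{$\C$-complexes}
We work in the framework of \cite{SixOp}. Sheaves take values in the left heart of the category of complete bornological $K$-vector spaces, with tensor product $\ot$. This abelian category is generated by the Banach spaces $W=c_0(S)$, $S$ a set, which are compact, projective and flat (\cite[sections 3 and 4]{SixOp}). The functors $\F\mapsto \Hom(W,\F(-))$ to abelian sheaves are therefore exact and jointly conservative, and commute with direct sums, inverse images and cohomology. So the general facts about abelian sheaves carry over. We use Mayer--Vietoris triangles, Cartan's criterion for acyclicity, and the following.
\begin{enumerate}
\item[(S1)] On a quasi-compact separated variety, $\RG$ has finite cohomological dimension (\cite[Corollary 2.5.10]{dJvdP}). It commutes with direct sums, and can be computed on unbounded complexes of acyclic sheaves.
\item[(S2)] If $i:Z\to X$ is a closed embedding and $\F$ is a complex \emph{supported on $Z$}, i.e.\ $\F|_{X\setminus Z}=0$, then $\F\cong i_*i^{-1}\F$.
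\end{enumerate}

A \emph{chart} is an affinoid $X=\Sp A$ with an \'etale morphism to a polydisc. If $\partial=(\partial_1,\dots,\partial_m)$ are the coordinate derivations, suitably rescaled, then
\begin{equation*}
\wD_X=\O_X\ot_K K\{\partial\},\qquad K\{\partial\}=\varprojlim K\langle \pi^n\partial\rangle.
\end{equation*}
The algebra $\wD(X)$ is the limit of the Noetherian Banach algebras $\D_n(X)=A\ot_K K\langle\pi^n\partial\rangle$ along flat maps with dense image. A $\wD(X)$-module is \emph{coadmissible} if it is the limit of finitely generated $\D_n(X)$-modules $M_n$ with $M_n=\D_n(X)\otimes_{\D_{n+1}(X)}M_{n+1}$.

\begin{prop}\label{coad}
Let $X=\Sp A$ be a chart, $V\subseteq X$ an affinoid subdomain, and $\M$ the sheaf attached to a coadmissible module $M=\varprojlim M_n$.
\begin{enumerate}[(i)]
\item (\cite[Corollaries 5.38 and 5.27]{SixOp}) $M_n\cong \D_n(X)\Lot_{\wD(X)}M$ and $M\cong \rR\varprojlim M_n$.
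\item (\cite[Theorem 1.2]{SixOp}) $\M(V)\cong \wD(V)\ot_{\wD(X)}M\cong \O(V)\ot_AM$.
\item (\cite[Theorem 4.9]{DcapOne}, \cite[section 4]{Ardakov}) $\D_n(X)\to \D_n(V)$ is flat for $n\gg0$.
\end{enumerate}
\end{prop}

An object $\M$ of the unbounded derived category $\rD(\wD_X)$ is a \textbf{$\C$-complex} if, on each chart, all $\rH^q(\M)$ are coadmissible and, for each $n$, only finitely many $\rH^q(\M)_n$ are non-zero (\cite[Proposition 8.5]{SixOp}). This is a local condition.

For $f:X\to Y$, let $\wD_{X\to Y}=f^*\wD_Y$ and $\wD_{Y\leftarrow X}$ be the transfer bimodules, and let $\Omega_X$ be the canonical bundle. The operations are
\begin{gather*}
f^!\N=\LL f^*\N[\dim X-\dim Y],\qquad f_+\M=\rR f_*(\wD_{Y\leftarrow X}\Lot_{\wD_X}\M),\\
\DD\M=\RHom_{\wD_X}(\M,\wD_X)\ot_{\O_X}\Omega_X^{-1}[\dim X],
\end{gather*}
together with $f^+=\DD f^!\DD$ and $f_!=\DD f_+\DD$. Here $\LL f^*\N=\wD_{X\to Y}\Lot_{f^{-1}\wD_Y}f^{-1}\N$, whose underlying complex of $\O_X$-modules is the usual derived pullback. Duality commutes with restriction to open subsets, and the other functors commute with restriction over open subsets of $Y$.

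\begin{thm}[{\cite[Theorem 1.3, Proposition 7.5, Corollary 9.8]{SixOp}, \cite[Proposition 6.5]{Aus}}]\label{basic}
\leavevmode
\begin{enumerate}[(i)]
\item $\rD_\C(\wD_X)$ is a triangulated subcategory of $\rD(\wD_X)$.
\item $\DD$ preserves $\C$-complexes, and $\DD^2\cong\mathrm{id}$ on them.
\item $f^!$ preserves $\C$-complexes if $f$ is smooth.
\item (Kashiwara's equivalence) For a closed embedding $i:Z\to X$ of varieties, $i_+$ and $i^!$ are inverse equivalences between $\C$-complexes on $Z$ and $\C$-complexes on $X$ supported on $Z$.
\item $(gf)^!\cong f^!g^!$ for all composable $f$, $g$. If $g$ is smooth, then $(gf)_+\cong g_+f_+$ on $\C$-complexes.
\end{enumerate}
\end{thm}

For the projection $p:X=\PP^d\times Y\to Y$, put $\DR(\M)=\Omega^\bullet_{X/Y}\ot_{\O_X}\M[d]$. This is a complex of $p^{-1}\wD_Y$-modules. In coordinates, $\DR(\wD_X)$ is the Koszul complex of the derivations along $\PP^d$, and it resolves the bimodule $\wD_{Y\leftarrow X}$. Hence (compare \cite[Proposition 9.13]{SixOp})
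\begin{equation}\label{deRham}
p_+\M\cong \rR p_*\DR(\M).
\end{equation}

\begin{thm}\label{projective}
If $g$ is projective and $\M$ is a $\C$-complex, then $g_+\M$ is a $\C$-complex and $g_+\DD\M\cong\DD g_+\M$ naturally. Thus $g_+\cong g_!$ on $\C$-complexes.
\end{thm}

For discretely valued $K$, the first assertion is \cite[Theorem 1.3(iv)]{SixOp}. The whole theorem is quoted without proof in \cite{Hol}, and is proved in the appendix.

Two more facts are needed only for Theorem \ref{conn} and for the isomorphism $g_+\cong g_!$.

\begin{prop}\label{extra}
\leavevmode
\begin{enumerate}[(i)]
\item (\cite[Lemma 7.8]{SixOp}, \cite[section 6]{Aus}) If $f$ is a Zariski open embedding and $g$ is arbitrary, then $(gf)_+\cong g_+f_+$ on $\C$-complexes.
\item (\cite[Theorem 1.3(ii)]{Aus}) If $f$ is a closed embedding and $\M$, $\N$, $f^!\N$ are $\C$-complexes, then $\Hom(f_!\M,\N)\cong\Hom(\M,f^!\N)$ naturally.
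\end{enumerate}
\end{prop}

The references allow any separated $f$ such that, over the members $V$ of a suitable affinoid covering of the target, $f^{-1}V$ has countably many components and the direct image along $f^{-1}V\times V\to V$ has finite cohomological dimension. In our cases $f^{-1}V$ is a countable increasing union of quasi-compact opens, so this holds by (S1).

\section{Localisation and base change}
\subsection{Localisation triangles}
For a closed subvariety $Z\subseteq X$ with complement $j:U\to X$, we abbreviate
\begin{equation*}
J_Z\M=j_+j^!\M=\rR j_*(\M|_U).
\end{equation*}
Local cohomology $\RuG_Z$ is the derived functor of $\F\mapsto\ker(\F\to j_*(\F|_U))$.

If $\F$ is injective, the map $\F\to j_*(\F|_U)$ is a split epimorphism. Indeed, the extension by zero of $\F|_U$ is a subobject of both sides. By injectivity its inclusion into $\F$ extends to $j_*(\F|_U)$, and this extension is a section because it is one over $U$. Taking K-injective resolutions with injective terms, we obtain the usual triangle
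\begin{equation}\label{loc}
\RuG_Z(\M)\to\M\to J_Z\M\to.
\end{equation}
The Mayer--Vietoris triangle for the complements of $Z$ and $Z'$ reads
\begin{equation}\label{MV}
J_{Z\cap Z'}\M\to J_Z\M\oplus J_{Z'}\M\to J_{Z\cup Z'}\M\to.
\end{equation}

\begin{lem}\label{excision}
Let $i:Z\to X$ be a closed embedding of varieties and $\M\in\rD(\wD_X)$. If $\RuG_Z(\M)$ is a $\C$-complex, then so is $i^!\M$, and $i_+i^!\M\cong\RuG_Z(\M)$.
\end{lem}
\begin{proof}
Locally, $i_*\O_Z$ is resolved by a Koszul complex $\Kos$ of finite free $\O_X$-modules. As $\Kos|_U$ is locally contractible,
\begin{equation*}
\LL i^*J_Z\M\cong i^{-1}\big(\Kos\ot_{\O_X}\rR j_*(\M|_U)\big)\cong i^{-1}\rR j_*\big((\Kos\ot_{\O_X}\M)|_U\big)=0.
\end{equation*}
So $i^!\M\cong i^!\RuG_Z(\M)$ by \eqref{loc}. Now apply Kashiwara's equivalence to $\RuG_Z(\M)$.
\end{proof}

\begin{lem}\label{locpush}
Let $g:X\to Y$ be a morphism, $Z\subseteq Y$ a closed subvariety and $\M$ a $\C$-complex on $X$. Then $J_Zg_+\M\cong g_+J_{g^{-1}Z}\M$.
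\end{lem}
\begin{proof}
Let $j$ and $j'$ be the complements of $Z$ and $g^{-1}Z$, and write $gj'=jg'$. Then
\begin{equation*}
J_Zg_+\M\cong j_+g'_+j'^!\M\cong (gj')_+j'^!\M\cong g_+j'_+j'^!\M.
\end{equation*}
If $g$ is smooth, this only uses Theorem \ref{basic}(v). In general, the last step is Proposition \ref{extra}(i).
\end{proof}

\subsection{Base change}
A complex of $\O$-modules on an affinoid $X=\Sp A$ is \textbf{quasi-coherent} if it is isomorphic to $\O_X\Lot_AN$ for some $N\in\rD(A)$.

\begin{lem}\label{qc}
We have $\RG(X,\O_X\Lot_AN)\cong N$. If $\M$ is quasi-coherent and $f:\Sp B\to X$ is any morphism, the natural map
\begin{equation*}
B\Lot_A\RG(X,\M)\to\RG(\Sp B,\LL f^*\M)
\end{equation*}
is an isomorphism.
\end{lem}
\begin{proof}
Choose a K-projective resolution of $N$ with terms $A\ot_KW$, where $W$ is projective and hence flat. By Tate's theorem, the augmented \v{C}ech complexes of $\O$ for finite affinoid coverings of affinoid subdomains are strictly exact, and they stay exact after $\ot_KW$. So $\O_X\ot_KW$ is acyclic on $X$, with global sections $A\ot_KW$. The first claim follows by (S1). For the second, apply the first to $\LL f^*\M\cong\O_{\Sp B}\Lot_B(B\Lot_AN)$.
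\end{proof}

\begin{lem}\label{Cqc}
Let $X=\Sp A$ be a chart.
\begin{enumerate}[(i)]
\item If $N\in\rD(\wD(X))$ has coadmissible cohomology, then $\rH^q(\O_X\Lot_AN)$ is the sheaf attached to $\rH^q(N)$.
\item Every $\C$-complex $\M$ on $X$ is quasi-coherent, and $\rH^q(X,\M)\cong\rH^q(\M)(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Rational subdomains $V$ form a basis, and each is reached in finitely many steps of the form $A\to A\langle t\rangle/(u)$, with $u=t-h$ or $u=1-th$. In particular $\O(V)$ has finite Tor dimension over $A$. By Proposition \ref{coad}(ii), it suffices to show that $\O(V)\Lot_AM$ lies in degree zero for coadmissible $M$, and we may assume that there is a single step. So we need $u$ to be injective on $K\langle t\rangle\ot_KM$. This space embeds into $\prod_{n\gg0}M_n\langle t\rangle$. Resolving $M_n$ by finite free modules identifies the kernel of $u$ on $M_n\langle t\rangle$ with $\mathrm{Tor}_1^{\D_n(X)}(\D_n(V),M_n)$, which vanishes by Proposition \ref{coad}(iii).

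(ii) By (i) and Lemma \ref{qc}, coadmissible modules are acyclic on $X$. The formula for $\rH^q(X,\M)$ follows by (S1), and then (i) shows that $\O_X\Lot_A\RG(X,\M)\to\M$ is an isomorphism.
\end{proof}

\begin{prop}\label{bc}
Let $f:Y'\to Y$ be any morphism of varieties, let $h=\mathrm{id}_{\PP^d}\times f$, and let $p$, $p'$ be the projections to $Y$, $Y'$. For any $\C$-complex $\M$ on $\PP^d\times Y$, the complex $p_+\M$ is quasi-coherent on charts, and
\begin{equation*}
f^!p_+\M\cong p'_+h^!\M.
\end{equation*}
\end{prop}
\begin{proof}
For a $\wD$-module $\F$ on $\PP^d\times Y$, pulling back sections gives a map
\begin{equation*}
p'^{-1}\wD_{Y'\to Y}\ot_{(ph)^{-1}\wD_Y}h^{-1}\F\to h^*\F,
\end{equation*}
which respects the actions of $\wD_{Y'}$ and of $\wD_{\PP^d}$. Apply it to a K-flat resolution of $\M$ and form de Rham complexes. By \eqref{deRham} and the adjunction between $p'^{-1}$ and $\rR p'_*$, we get a morphism $\beta:\LL f^*p_+\M\to p'_+\LL h^*\M$ in $\rD(\wD_{Y'})$.

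Let $V=\Sp A\subseteq Y$ be a chart and $V'=\Sp B\subseteq f^{-1}V$ an affinoid open. We claim that pulling back sections induces an isomorphism
\begin{equation}\label{sections}
B\Lot_A\RG(\PP^d\times V,\DR(\M))\to\RG(\PP^d\times V',\DR(\LL h^*\M)).
\end{equation}
By Mayer--Vietoris we may replace $\PP^d$ by $U_I$. Filtering by the degree of forms, we may then omit $\DR$, as the $\Omega^k_{U_I}$ are free. Since $B\Lot_A\O(U_I\times V)\cong\O(U_I\times V')$, what remains is Lemma \ref{qc} for $U_I\times V'\to U_I\times V$. It applies by Lemma \ref{Cqc}(ii).

For $f=\mathrm{id}$, \eqref{sections} says that $p_+\M$ is quasi-coherent on $V$. For general $f$, Lemma \ref{qc} therefore identifies \eqref{sections} with $\RG(V',\beta)$. The $V'$ form a basis of $Y'$, so $\beta$ is an isomorphism. The shifts in $f^!$ and $h^!$ agree.
\end{proof}

\section{Holonomic $\C$-complexes}
\subsection{The largest stable class}
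\begin{defn}[{\cite[Definitions 4.1 and 5.1]{Hol}}]\label{defhol}
Let $\M$ be a $\C$-complex on $X$, and let $(f,Z)$ run through all pairs of a smooth morphism $f:X'\to X$ and a divisor $Z\subseteq X'$. Then $\M$ is
\begin{enumerate}[(i)]
\item \textbf{$0$-holonomic} if all $\RuG_Z(f^!\M)$ are $\C$-complexes;
\item \textbf{$n$-holonomic}, for $n\geq1$, if $\M$, all $\DD f^!\M$ and all $\DD\RuG_Z(f^!\M)$ are $(n-1)$-holonomic;
\item \textbf{holonomic} if it is $n$-holonomic for every $n$.
\end{enumerate}
\end{defn}

Each condition asks that certain triangulated functors take values in a triangulated subcategory, so each defines a triangulated subcategory.

Let $\cS$ be a class of $\C$-complexes on varying varieties, closed under isomorphism. We call $\cS$ \textbf{stable} if it is closed under $\DD$, under $f^!$ for smooth $f$, and under $J_Z$ for divisors $Z$.

\begin{lem}\label{largest}
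The holonomic complexes form the largest stable class.
\end{lem}
\begin{proof}
If $\M$ is holonomic, then by definition so are $\DD f^!\M$ and $\DD\RuG_Z(\M)$. Taking $f=\mathrm{id}$, we see that $\DD$ preserves holonomicity. As $f^!\M$ and $\RuG_Z(\M)$ are $\C$-complexes, they are holonomic by biduality, and so is $J_Z\M$ by \eqref{loc}.

Conversely, let $\cS$ be stable and $\M\in\cS$. In the triangle
\begin{equation*}
\RuG_Z(f^!\M)\to f^!\M\to J_Zf^!\M\to,
\end{equation*}
the last two terms and their duals lie in $\cS$. So the first term is a $\C$-complex, and $\M$ is $0$-holonomic. If all members of $\cS$ are $(n-1)$-holonomic, then so are all three terms of the dual triangle, and $\M$ is $n$-holonomic.
\end{proof}

\begin{cor}\label{local}
Holonomicity is a local property.
\end{cor}
\begin{proof}
Open embeddings are smooth, so holonomicity passes to open subsets. Since the three operations commute with restriction, the locally holonomic complexes form a stable class.
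\end{proof}

\begin{cor}\label{proj}
The direct image along $p:\PP^d\times Y\to Y$ preserves holonomicity.
\end{cor}
\begin{proof}
Consider the complexes isomorphic to some $p_+\M$, with $Y$ arbitrary and $\M$ holonomic. By Theorem \ref{projective} for $p$, Proposition \ref{bc} and Lemma \ref{locpush}, they are $\C$-complexes and satisfy
\begin{equation*}
\DD p_+\M\cong p_+\DD\M,\qquad f^!p_+\M\cong p'_+(\mathrm{id}\times f)^!\M,\qquad J_Zp_+\M\cong p_+J_{\PP^d\times Z}\M.
\end{equation*}
Hence they form a stable class.
\end{proof}

\subsection{Stability}
We use Kiehl's tubular neighbourhood theorem \cite[Theorem 1.18]{KiehldR}: if $Z\subseteq X$ is a smooth closed subvariety, then $X$ has an admissible affinoid covering whose members $V$ either miss $Z$ or are isomorphic to $\BB^c\times(V\cap Z)$, with $V\cap Z$ as the zero section.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is contained in Lemma \ref{largest}. We use Corollary \ref{local} freely to argue locally.

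(ii) By \eqref{loc} it suffices to treat $J_Z$. We may assume that $X$ is a connected affinoid and $Z=V(h_1,\dots,h_m)$. If $m=1$, then either $Z$ is a divisor and Lemma \ref{largest} applies, or $Z=X$ and $J_Z=0$. If $m>1$, apply \eqref{MV} to $V(h_1,\dots,h_{m-1})$ and $V(h_m)$. Their union is $V(h_1h_m,\dots,h_{m-1}h_m)$, so we conclude by induction on $m$.

Next we show that $i_+$ and $i^!$ preserve holonomicity when $i:Z\to X$ is a closed embedding. We may assume that $i$ is the zero section of $r:X=\BB^c\times Z\to Z$.

Let $\N$ be holonomic on $Z$. Then $\RuG_Z(r^!\N)$ is holonomic by Lemma \ref{largest} and (ii). By Lemma \ref{excision}, it is isomorphic to $i_+i^!r^!\N\cong i_+\N$.

Let $\M$ be holonomic on $X$. By (ii) and Lemma \ref{excision}, $i^!\M$ is a $\C$-complex and $i_+i^!\M$ is holonomic. Identify $\BB^c$ with $U_0\subseteq\PP^c$, and let $s$ be the resulting section of $p:\PP^c\times Z\to Z$. The complex $s_+i^!\M$ restricts to $i_+i^!\M$ on $U_0\times Z$ and to zero on every other $U_a\times Z$, so it is holonomic. By Theorem \ref{basic}(v) and Corollary \ref{proj}, so is $i^!\M\cong p_+s_+i^!\M$.

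(iii) We may assume that $f:X\to Y$ is a morphism of affinoids. It is then a closed embedding into some $\BB^m\times Y$ followed by a smooth projection, so $f^!$ preserves holonomicity. By (i), so does $f^+$.

(iv) Write $g=pi$ with $i$ a closed embedding. Then $g_+\cong p_+i_+$ by Theorem \ref{basic}(v), and both factors preserve holonomicity. Finally $g_!\cong g_+$ by Theorem \ref{projective}.
\end{proof}

Base change for general projective morphisms is now a consequence.

\begin{cor}\label{fullbc}
Let $g:X\to Y$ be projective and let $f:Y'\to Y$ be such that $X'=X\times_YY'$ is smooth, with projections $f':X'\to X$ and $g':X'\to Y'$. Let $\M$ be a $\C$-complex on $X$. If $f$ is smooth or $\M$ is holonomic, then $f^!g_+\M\cong g'_+f'^!\M$.
\end{cor}
\begin{proof}
Write $g=pi$, $g'=p'i'$ and $h=\mathrm{id}\times f$. In either case, $h^!i_+\M$ is a $\C$-complex supported on $X'$. Kashiwara's equivalence gives
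\begin{equation*}
h^!i_+\M\cong i'_+i'^!h^!i_+\M\cong i'_+f'^!i^!i_+\M\cong i'_+f'^!\M.
\end{equation*}
Apply $p'_+$ and Proposition \ref{bc}.
\end{proof}

\section{Integrable connections}
The proof of Theorem \ref{conn} in \cite{Hol} starts from the coadmissibility of the local cohomology of a connection along an arbitrary divisor, due to Ardakov--Bode--Wadsley \cite{DcapThree}. We borrow their reduction to normal crossings, but only need to compute along a smooth divisor.

\begin{lem}\label{smoothdiv}
If $\E$ is an integrable connection on $X$ and $i:Z\to X$ is a smooth divisor, then $\RuG_Z(\E)$ is a $\C$-complex.
\end{lem}
\begin{proof}
We may assume that $Z$ is a chart and that $i$ is the zero section of $r:X=\BB^1\times Z\to Z$. Let $x$ be the coordinate on $\BB^1$, $\partial=\mathrm{d}/\mathrm{d}x$ and $\E_0=i^*\E$. There is $\gamma>0$ with $\gamma^k\leq|k!|\leq1$ for all $k$, and $\partial$ is bounded on $\E(X)$. So $e\mapsto\sum_k(-x)^k\partial^k(e)/k!$ converges on $|x|\leq\epsilon$ for small $\epsilon$. It induces a horizontal map $r^*\E_0\to\E$ there. This is the identity along $Z$, hence an isomorphism for small $\epsilon$. The lemma is trivial on $|x|\geq\epsilon$, so after rescaling $x$ we may assume that $\E=r^*\E_0$.

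Let $\Q=\RuG_Z(\E)[1]$ be the cone of $\E\to J_Z\E$. Let $V\subseteq Z$ be an affinoid subdomain and $F=\E_0(V)$. Exhausting the punctured disc by annuli and splitting Laurent series, we find
\begin{equation*}
\RG(\BB^1\times V,\Q)\cong\rR\varprojlim x^{-1}F\langle\pi^nx^{-1}\rangle\cong x^{-1}K\{x^{-1}\}\ot_KF.
\end{equation*}
There is no higher limit by \cite[Corollary 5.27]{SixOp}, since the system presents a coadmissible $\O(V)\{x^{-1}\}$-module. By (S2), $\Q$ is thus a sheaf, determined by these sections.

The map $\E_0\to i^{-1}\Q$, $e\mapsto x^{-1}e$, is $\wD_Z$-linear and its image is killed by $x$. It therefore induces a $\wD_X$-linear map $i_+\E_0\to\Q$. On the sections $K\{\partial\}\ot_KF$ of $i_+\E_0$, this is $\partial^k\otimes e\mapsto(-1)^kk!\,x^{-k-1}e$. It is an isomorphism because $\gamma^k\leq|k!|\leq1$. So $\Q$ is coadmissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
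Call a class of $\C$-complexes \emph{saturated} if it is closed under isomorphisms, shifts, cones and projective direct images, and contains every complex which lies in it locally. The class of all $\C$-complexes is saturated, so there is a smallest saturated class $\cS$ containing the integrable connections. By Lemma \ref{largest}, it suffices to show that $\cS$ is stable.

Consider the $\C$-complexes $\M$ such that $\DD\M$, all $f^!\M$ with $f$ smooth, and all $J_Z\M$ with $Z$ closed lie in $\cS$. They form a saturated class, by Theorem \ref{projective}, Corollary \ref{fullbc} and Lemma \ref{locpush}. So we only need to check that it contains every integrable connection $\E$. The dual and the inverse images of $\E$ are shifted integrable connections (see \cite[Proposition 7.3]{SixOp}). It remains to see that $J_Z\E\in\cS$.

Suppose first that $Z$ is a union of smooth divisors $Z_1,\dots,Z_m$ meeting transversally. We use induction on $m$, the case $m=0$ being trivial. Let $Z'=Z_1\cup\dots\cup Z_{m-1}$ and $i:Z_m\to X$. Lemmas \ref{smoothdiv} and \ref{excision} give a triangle $i_+i^!\E\to\E\to J_{Z_m}\E\to$. Applying $J_{Z'}$ and Lemma \ref{locpush}, we obtain
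\begin{equation*}
i_+J_{Z'\cap Z_m}i^!\E\to J_{Z'}\E\to J_Z\E\to.
\end{equation*}
The first two terms lie in $\cS$ by induction, hence so does the third.

In general we may assume that $X$ is a connected affinoid and $Z\neq X$. By \cite{Temkin}, there is a projective morphism of varieties $\rho:X'\to X$, an isomorphism over $X\setminus Z$, such that $\rho^{-1}Z$ is a strict normal crossing divisor. Then $J_Z\E\cong J_Z\rho_+\rho^!\E\cong\rho_+J_{\rho^{-1}Z}\rho^!\E$ lies in $\cS$.
\end{proof}

\appendix
\section{Finiteness and duality for projective morphisms}
We prove Theorem \ref{projective}, using section 3 but not sections 4 and 5.

Let $i:Z\to X$ be a closed embedding. Finiteness is then part of Kashiwara's equivalence. By that equivalence and Proposition \ref{extra}(ii), $i_+\M$ and $i_!\M$ both corepresent $\Hom(\M,i^!-)$ on $\C$-complexes supported on $Z$, so $i_+\cong i_!$.

By Theorem \ref{basic}(v), it remains to treat $p:X=P\times Y\to Y$, where $P=\PP^d$.

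\subsection{Finiteness}
We use the compactness method of Cartan--Serre, in the form with free resolutions due to Kiehl--Verdier \cite{KV}; compare \cite{Kiehlproper} and \cite{Proper}. Call a map of Banach modules \emph{compact} if it is a limit in norm of maps whose images lie in finitely generated submodules.

\begin{lem}\label{Fredholm}
Let $E$ be a Banach $K$-algebra and let $L$ be a bounded above complex of modules of the form $E\ot_Kc_0(S)$. If $\mathrm{id}_L$ is homotopic to a termwise compact map $\phi$, then $L$ is pseudo-coherent, i.e.\ quasi-isomorphic to a bounded above complex of finite free modules.
\end{lem}
\begin{proof}
Suppose that $L$ is exact in degrees $>q$. As its terms are projective, the cocycles $Z^q$ form a direct summand of $L^q$. So $\phi|_{Z^q}=\phi_1+\phi_2$ for endomorphisms of $Z^q$ such that $\phi_1(Z^q)$ lies in a finitely generated submodule and $\|\phi_2\|<1$. Now
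\begin{equation*}
Z^q=(1-\phi_2)Z^q\subseteq(1-\phi)Z^q+\phi_1(Z^q),
\end{equation*}
and $(1-\phi)Z^q$ consists of coboundaries. Hence some map $E^m[-q]\to L$ is surjective on $\rH^q$. Its cone is exact in degrees $\geq q$, and satisfies the hypothesis if we extend the homotopy by zero. Repeating this step builds the required complex.
\end{proof}

Let $\M$ be a $\C$-complex on $X$. We may assume that $Y=\Sp A$ is a chart. Put
\begin{equation*}
E=\wD(Y),\qquad E_n=\D_n(Y),\qquad N=\RG(X,\DR(\M)),\qquad N_n=E_n\Lot_EN.
\end{equation*}

\emph{Step 1: each $N_n$ is bounded, and $N\cong\rR\varprojlim N_n$.} For a chart $U\subseteq P$, write $D(U)=\wD(U\times Y)$, $M(U)=\RG(U\times Y,\M)$ and $M(U)_n=\D_n(U\times Y)\Lot_{D(U)}M(U)$. The Koszul complex $\DR(D(U))$ resolves $E\ot_K\Omega_P(U)$. Likewise $\DR(\D_n(U\times Y))$ resolves the Banach bimodule $T_n(U)=E_n\ot_K\Omega_P(U)$. Therefore
\begin{equation}\label{leveln}
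E_n\Lot_E\DR(M(U))\cong T_n(U)\Lot_{D(U)}M(U)\cong\DR(M(U)_n).
\end{equation}
By Lemma \ref{Cqc}(ii) and Proposition \ref{coad}(i), $M(U)_n$ is bounded and $M(U)\cong\rR\varprojlim M(U)_n$. As $N$ is built from the $\DR(M(U_I))$ by finitely many Mayer--Vietoris triangles, the claim follows. We also see that, for fixed $n$, replacing $\M$ by a sufficiently wide bounded truncation does not change $N_n$.

\emph{Step 2: each $N_n$ is pseudo-coherent.} By the last remark we may assume that $\M$ is a coadmissible module. Consider the larger polydiscs $U'_i=\{|\pi x_a|\leq|x_i|\text{ for all }a\}$ and their intersections $U'_I$. By descending induction on $|I|$, choose $\Lambda_I=\D_{m_I}(U'_I\times Y)$ with $m_I$ so large that the following extend from $D(U'_I)$ to $\Lambda_I$: the actions on $T_n(U'_I)$ and $T_n(U_I)$, and the restriction maps to $\Lambda_J$ for $J\supsetneq I$.

The modules $M_I=\Lambda_I\otimes_{D(U'_I)}M(U'_I)$ are finitely generated and form a diagram indexed by $I$. Any such diagram is a quotient of a finite sum of diagrams which, for some $J$, equal $\Lambda_I$ for $I\supseteq J$ and $0$ otherwise. As the $\Lambda_I$ are Noetherian, we obtain resolutions $F_I^\bullet\to M_I$ by finite free modules which are functorial in $I$. By the proof of Lemma \ref{Cqc}(i), $M(U_I)\cong D(U_I)\Lot_{D(U'_I)}M(U'_I)$. Together with Proposition \ref{coad}(i), this gives
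\begin{equation*}
T_n(U)\Lot_{D(U)}M(U)\cong T_n(U)\otimes_{\Lambda_I}F_I^\bullet\qquad\text{for }U=U'_I\text{ and }U=U_I,
\end{equation*}
as diagrams with respect to restriction.

Let $L'$ and $L$ be the total \v{C}ech complexes of the right hand sides for the two coverings. By \eqref{leveln}, both compute $N_n$, and restriction $L'\to L$ is a quasi-isomorphism. They are bounded above, and their terms are of the form $E_n\ot_Kc_0(S)$ because $\Omega_P(U)$ is a Banach space of countable type. Such modules are projective, so $L'\to L$ is a homotopy equivalence. It is termwise compact, since $U_I$ is relatively compact in $U'_I$. Composing it with a homotopy inverse, we can apply Lemma \ref{Fredholm} to $L$.

\emph{Step 3: conclusion.} By Step 2 and the flatness of $E_{n+1}\to E_n$, the modules $\rH^q(N_n)$ are finitely generated and satisfy $\rH^q(N_n)\cong E_n\otimes_{E_{n+1}}\rH^q(N_{n+1})$. By Step 1 and Proposition \ref{coad}(i), $\rH^q(N)\cong\varprojlim\rH^q(N_n)$ is coadmissible. Proposition \ref{bc} gives $p_+\M\cong\O_Y\Lot_AN$, so $\rH^q(p_+\M)$ is the sheaf attached to $\rH^q(N)$ by Lemma \ref{Cqc}(i). As each $N_n$ is bounded, $p_+\M$ is a $\C$-complex. \qed

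\subsection{Duality}
As in the algebraic case \cite[section 2.7]{HTT}, we define a morphism by means of a trace, and reduce to Serre duality by testing it on induced modules. The reduction uses Beilinson's idea of resolving the diagonal \cite{Beilinson}.

\emph{Step 1: the duality morphism.} Put $\T=\wD_{X\to Y}$. For a vector bundle $\F$ on $P$, Lemma \ref{qc} and Mayer--Vietoris give
\begin{equation}\label{bundle}
\rR p_*(\F\ot_{\O_P}\T)\cong\RG(P,\F)\ot_K\wD_Y.
\end{equation}
Hence $p_+\T\cong\RG(P,\Omega_P^\bullet)[d]\ot_K\wD_Y$ as complexes of bimodules. Projecting to the top cohomology $\rH^{2d}(P,\Omega^\bullet_P)=\rH^d(P,\Omega_P)=K$ gives a trace $p_+\T\to\wD_Y[-d]$. For any $\M\in\rD(\wD_X)$, evaluation and the trace define a pairing
\begin{equation}\label{pairing}
p_+\M\Lot_K\rR p_*\RHom_{\wD_X}(\M,\T)\to p_+\T\to\wD_Y[-d],
\end{equation}
and thus a morphism of complexes of right $\wD_Y$-modules
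\begin{equation*}
\theta_\M:\rR p_*\RHom_{\wD_X}(\M,\T)[\dim X]\to\RHom_{\wD_Y}(p_+\M,\wD_Y)[\dim Y].
\end{equation*}
Locally $\T$ has a finite Koszul resolution by finite free $\wD_X$-modules, so
\begin{equation*}
\RHom_{\wD_X}(\M,\T)\cong\RHom_{\wD_X}(\M,\wD_X)\Lot_{\wD_X}\T.
\end{equation*}
After side-changing, $\theta_\M$ is therefore a morphism $p_+\DD\M\to\DD p_+\M$. To see that it is invertible for $\C$-complexes, we may assume that $Y$ is a chart.

\emph{Step 2: induced modules.} Let $\G_k=\wD_X\ot_{\O_X}\O(k)$. Then $\RHom_{\wD_X}(\G_k,\T)\cong\T(-k)$ and $\DR(\G_k)\cong\wD_{Y\leftarrow X}\ot_{\O_X}\O(k)$. By \eqref{bundle} and its side-changed version, the two factors in \eqref{pairing} are
\begin{equation*}
\wD_Y\ot_K\RG(P,\Omega_P(k))\qquad\text{and}\qquad\RG(P,\O(-k))\ot_K\wD_Y.
\end{equation*}
On sections of $\Omega_P(k)$ and $\O(-k)$, evaluation is multiplication into $\Omega_P$. So \eqref{pairing} is the $\wD_Y$-bilinear extension of the Serre duality pairing, and $\theta_{\G_k}$ is invertible. For $W=c_0(S)$, the same computation gives $p_+(\G_k\ot_KW)\cong p_+\G_k\ot_KW$. Hence $\theta_{\G_k\ot W}=\RHom_K(W,\theta_{\G_k})$ is invertible too.

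\emph{Step 3: generation.} Let $\rD_{\mathrm{qc}}\subseteq\rD(\wD_X)$ consist of the complexes which are quasi-coherent on each $U_i\times Y$. By Lemma \ref{qc} and (S1), it is triangulated and closed under direct sums. It contains the $\C$-complexes and the $\G_k\ot_KW$. The latter are compact objects, because
\begin{equation*}
\Hom(\G_k\ot_KW,\M[q])\cong\Hom(W,\rH^q(X,\M(-k))).
\end{equation*}

Suppose that $\M\in\rD_{\mathrm{qc}}$ has $\RG(X,\M(k))=0$ for all $k$. We claim that $\M=0$. Let $r:U_0\times X\to X$ be the projection. Lemma \ref{qc} and Mayer--Vietoris give
\begin{equation*}
\RG(U_0\times X,\LL r^*\M(k))\cong\O(U_0)\ot_K\RG(X,\M(k))=0.
\end{equation*}
Let $t_1,\dots,t_d$ be the coordinates on $U_0$. The closed embedding $\delta:U_0\times Y\to U_0\times P\times Y$, $(t,y)\mapsto(t,t,y)$, is cut out by the sections $x_a-t_ax_0$ of $\O(1)$. Their Koszul complex $\Kos$ resolves $\delta_*\O$ by sums of twists of $\O$, so $\Kos\ot_\O\LL r^*\M$ has no hypercohomology. By (S2), this complex is $\delta_*\LL\delta^*\LL r^*\M\cong\delta_*(\M|_{U_0\times Y})$. Thus $\RG(U_0\times Y,\M)=0$, and $\M$ vanishes on $U_0\times Y$ by quasi-coherence. The other $U_i$ are treated in the same way, which proves the claim.

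So the $\G_k\ot_KW$ are compact generators of $\rD_{\mathrm{qc}}$. By \cite[Lemma 3.2]{Neeman}, a triangulated subcategory of $\rD_{\mathrm{qc}}$ which contains them and is closed under direct sums is all of $\rD_{\mathrm{qc}}$. By \eqref{deRham} and (S1), $p_+$ commutes with direct sums, so both sides of $\theta$ turn sums into products. Step 2 now shows that $\theta_\M$ is invertible for every $\M\in\rD_{\mathrm{qc}}$, and in particular for every $\C$-complex. \qed

\end{document}
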